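\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}_\eps}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Location of peaks and uniqueness of ground states for the singularly perturbed fractional Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\eps^{2s}(-\Delta)^sv+v=|v|^{p-1}v$ in a bounded Lipschitz domain $\Omega\subset\R^n$, with $v=0$ outside $\Omega$. We prove that, as $\eps\to0$, the ground states concentrate at minimum points of $a\mapsto\int_{\R^n\setminus\Omega}|y-a|^{-2n-4s}dy$. This solves the location problem left open by D\'avila, del Pino, Dipierro and Valdinoci. In every bounded convex domain the ground state is then shown to be unique and nondegenerate for small $\eps$. Least energy nodal solutions behave quite differently from their local counterparts: their two peaks go to the endpoints of a diameter of $\Omega$, at a distance of order $\eps^{2s/(n+4s+1)}$ from the boundary. For smooth domains we compute the constant in this rate, and show that the diameter is selected by the mean curvatures at its endpoints.
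\end{abstract}

\section{Introduction}

This paper is concerned with the fractional Schr\"odinger equation with exterior Dirichlet condition
\begin{equation}\label{P}
\eps^{2s}(-\Delta)^sv+v=|v|^{p-1}v\ \text{ in }\Omega,\qquad v=0\ \text{ in }\Omega^c:=\R^n\setminus\Omega ,
\end{equation}
where $\eps>0$ is small and $(-\Delta)^s$ has symbol $|\xi|^{2s}$. We always assume that $n\ge2$, $0<s<1$, $1<p<\frac{n+2s}{n-2s}$, and that $\Omega$ is a bounded Lipschitz domain. We abbreviate
$$\mu:=n+2s,\qquad \nu:=n+4s=2\mu-n .$$

Let $|\cdot|_q$ be the norm of $L^q(\R^n)$, and equip $H^s(\R^n)$ with the norm
$$\|u\|^2:=[u]^2+|u|_2^2,\qquad [u]^2:=\frac{c_{n,s}}2\iint\frac{(u(x)-u(x'))^2}{|x-x'|^\mu}dxdx',\qquad c_{n,s}:=\frac{s4^s\Gamma(\frac n2+s)}{\pi^{n/2}\Gamma(1-s)},$$
and the corresponding scalar product $\langle\cdot,\cdot\rangle$. Set $\Omega_\eps:=\Omega/\eps$ and $\h:=\{u\in H^s(\R^n):u=0\text{ a.e. in }\Omega_\eps^c\}$. Then $v$ solves (\ref{P}) if and only if $u(x)=v(\eps x)$ is a critical point on $\h$ of
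\begin{equation}\label{I}
I(u):=\frac12\|u\|^2-\frac1{p+1}\int_{\R^n}|u|^{p+1}dx .
\end{equation}
We refer to both $v$ and $u$ as the solution. Let $c_\eps$ be the least value of $I$ among nontrivial solutions, and $m_\eps$ the least value among sign-changing solutions. Solutions at these levels exist, and are called \emph{ground states} and \emph{least energy nodal solutions}, respectively. Ground states have one sign and are taken to be positive in $\Omega$.

The limiting profile is the positive radial least energy solution $w$ of
\begin{equation}\label{weq}
(-\Delta)^sw+w=w^p\ \text{ in }\R^n,\qquad w\in H^s(\R^n),
\end{equation}
which is unique and nondegenerate by the work of Frank, Lenzmann and Silvestre \cite{FLS}. We put
$$c_0:=I(w),\qquad M:=\int_{\R^n}w\,dx,\qquad A:=c_{n,s}M .$$

For $s=1$, Ni and Wei \cite{NW} proved that ground states concentrate at points of maximal distance from $\partial\Omega$; see also \cite{DF}. For $0<s<1$, D\'avila, del Pino, Dipierro and Valdinoci \cite{DDDV} constructed solutions with one interior peak. They showed that the boundary contribution to the energy has order $\eps^{n+4s}$, by comparing the regular part of the Green function with an integral over $\Omega_\eps^c$. Since this comparison holds only up to constant factors, it does not determine where the peak is. The location was recently recalled as an open problem by Medina and Wu \cite{MW}, who treat the case in which an external potential dominates the boundary effect. Our first theorem solves this problem. Define
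\begin{equation}\label{R}
\RR(a):=\int_{\Omega^c}\frac{dy}{|y-a|^{2n+4s}},\qquad a\in\Omega .
\end{equation}
This function is smooth in $\Omega$ and tends to $+\infty$ at $\partial\Omega$.

\begin{thm}\label{thm1}
The following statements hold as $\eps\to0$.
\begin{itemize}
\item[\rm(i)] The ground state energy satisfies
\begin{equation}\label{cexp}
c_\eps=c_0+\Big(\frac{A^2}2\min_\Omega\RR+o(1)\Big)\eps^{n+4s}.
\end{equation}
\item[\rm(ii)] If $v_\eps$ is a ground state and $x_\eps$ is a maximum point of $v_\eps$, then $\RR(x_\eps)\to\min_\Omega\RR$ and
\begin{equation}\label{prof}
v_\eps(x_\eps+\eps\,\cdot)\to w\ \text{ strongly in }H^s(\R^n).
\end{equation}
\item[\rm(iii)] If $v_\eps$ are any positive solutions satisfying (\ref{prof}) with $x_\eps\to a\in\Omega$, then $\nabla\RR(a)=0$.
\end{itemize}
\end{thm}

The minimum points of $\RR$ belong to the family of generalized centers studied by O'Hara \cite{OH}. They need not be centers of largest inscribed balls. For instance, let $\Omega$ be the interior of the convex hull of the unit ball $B_1$ and the point $(2,0,\dots,0)$. Its only incenter is the origin, whereas
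$$\partial_1\RR(0)=-2\mu\int_{\Omega\setminus B_1}y_1|y|^{-2\mu-2}dy<0 .$$

We next turn to uniqueness. For $s=1$, the conjecture that positive solutions are unique in convex domains goes back to \cite{Da,Ka}. In the fractional case, uniqueness results are available for $p$ or $s$ close to $1$ \cite{DIS1}, for slightly subcritical problems in symmetric domains \cite{DMIS}, and for ground states in a ball \cite{FW}. For small $\eps$, Dieb, Ianni and Salda\~na \cite{DIS2} proved that the ground state of (\ref{P}) is unique and nondegenerate if $\Omega$ is convex in the coordinate directions and invariant under $O(n_1)\times\dots\times O(n_l)$, where $\sum n_i=n$ and all $n_i\ge2$. In dimensions two and three this means that $\Omega$ is a ball. The next theorem requires no symmetry. A solution $u$ is called nondegenerate if $I''(u)$ has trivial kernel on $\h$.

\begin{thm}\label{thm2}
Suppose that $\RR$ has exactly one global minimum point, and that its Hessian is positive definite there. Then for all sufficiently small $\eps$, problem (\ref{P}) has a unique ground state, and it is nondegenerate.
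\end{thm}

\begin{cor}\label{cor1}
If $\Omega$ is any bounded convex domain, then the ground state of (\ref{P}) is unique and nondegenerate for all sufficiently small $\eps$.
\end{cor}

We make no claim about the uniqueness of positive solutions of higher energy.

Our last theorem concerns sign-changing solutions. For $s=1$, Noussair and Wei \cite{NoW} showed that the two peaks of a least energy nodal solution stay in the interior of $\Omega$: they approach the centers of two disjoint equal balls of largest possible radius. For the fractional Dirichlet problem, sign-changing multi-peak solutions are left open in \cite{MW}. We find that the repulsion between the peaks, which has order $\eps^{n+2s}$, overcomes the repulsion from the boundary. To state the result, let $D$ be the diameter of $\Omega$. A pair of points $b_1,b_2\in\partial\Omega$ is called \emph{diametral} if $|b_1-b_2|=D$. Set
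\begin{equation}\label{const}
\begin{gathered}
\delta:=\eps^{\frac{2s}{n+4s+1}},\qquad \gamma(r):=M\big(w(r)-w(r)^p\big),\\
\omega:=\int_{\R^{n-1}}\frac{dz}{(1+|z|^2)^\mu},\qquad \tau_*:=\Big(\frac{c_{n,s}\,\omega D^{\mu+1}}{2\mu}\Big)^{\frac1{\nu+1}} .
\end{gathered}
\end{equation}

\begin{thm}\label{thm3}
Let $v_\eps$ be a least energy nodal solution of (\ref{P}), with a maximum point $x_\eps^+$ and a minimum point $x_\eps^-$. The following statements hold as $\eps\to0$.
\begin{itemize}
\item[\rm(i)] We have $m_\eps=2c_0+(AMD^{-\mu}+o(1))\eps^{n+2s}$ and
$$\big\|v_\eps(\eps\,\cdot)-w(\cdot-x_\eps^+/\eps)+w(\cdot-x_\eps^-/\eps)\big\|\to0 .$$
Moreover, there is $C>0$ such that
\begin{equation}\label{diam}
D-|x_\eps^+-x_\eps^-|\le C\delta,\qquad C^{-1}\delta\le\dist(x_\eps^\pm,\partial\Omega)\le C\delta .
\end{equation}
In particular, every limit of $(x_\eps^+,x_\eps^-)$ is a diametral pair.
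\item[\rm(ii)] If $\partial\Omega$ is of class $C^1$, then $\dist(x_\eps^\pm,\partial\Omega)/\delta\to\tau_*$ and
\begin{equation}\label{mexp}
m_\eps=2c_0+\gamma\Big(\frac D\eps\Big)\Big[1+\frac{2\mu(\nu+1)\tau_*}{\nu D}\,\delta+o(\delta)\Big].
\end{equation}
\item[\rm(iii)] If $\partial\Omega$ is of class $C^2$, then every limit of $(x_\eps^+,x_\eps^-)$ minimizes $H(b_1)+H(b_2)$ among all diametral pairs. Here $H$ is the mean curvature of $\partial\Omega$, taken positive for a ball.
\end{itemize}
\end{thm}

Note that neither $\RR$ nor $\delta$ nor $\tau_*$ depends on $p$.

The proofs rest on the following observation. The tail of $w$ varies slowly, so that cutting it off costs, to leading order, half of its squared $L^2$-norm over $\Omega_\eps^c$. No information on the Green function of $\Omega_\eps$ is therefore needed. We determine the peaks by matching upper and lower energy bounds, as in \cite{DF,NW}. The technique of reading off a rate from the minimum of two competing energy terms, which we use for Theorem \ref{thm3}, appears in \cite{GS,GWZZ} for Gross-Pitaevskii minimizers. For Theorem \ref{thm2} an expansion of the energy is not enough, since two ground states might have arbitrarily close peaks. We move one peak onto the other by a volume-preserving flow. This changes only the seminorm $[\,\cdot\,]$, and we compute the change with an error that is small relative to the squared displacement. Domain variations of this seminorm are also used in fractional Hadamard formulas, see e.g. \cite{DFW}.

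The rest of the paper is arranged as follows. Section \ref{s2} contains the decay estimates for $w$ and the energy estimates for solutions with one or two peaks. Theorem \ref{thm1} is proved in Section \ref{s3}, Theorem \ref{thm2} and Corollary \ref{cor1} in Section \ref{s4}, and Theorem \ref{thm3} in Section \ref{s5}.

\section{General estimates for solutions with one or two peaks}\label{s2}

In this section we derive the energy estimates on which all three theorems are based. It suffices to prove each assertion along an arbitrary sequence $\eps\to0$, and we usually omit the index $\eps$. The letters $c,C$ denote positive constants independent of $\eps$. We write $y^\pm:=\max\{\pm y,0\}$, $f(t):=|t|^{p-1}t$ and $F(t):=|t|^{p+1}/(p+1)$.

We first recall the known properties of $w$, see \cite{FQT,FLS}. The compactness in $(W_2)$ is the concentration-compactness principle \cite{Li}, combined with the uniqueness of $w$.
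\begin{itemize}
\item[$(W_1)$] $w$ is smooth, radial and strictly decreasing, and $c\le(1+|x|)^\mu w(x)\le C$.
\item[$(W_2)$] $w$ minimizes $\|y\|/|y|_{p+1}$ on $H^s(\R^n)\setminus\{0\}$. Hence $0<\|y\|^2\le|y|_{p+1}^{p+1}$ implies $|y|_{p+1}\ge|w|_{p+1}$. If $y_j\ge0$ and $\|y_j\|^2\le|y_j|_{p+1}^{p+1}\to|w|_{p+1}^{p+1}$, then suitable translates of $y_j$ converge to $w$ in $H^s(\R^n)$.
\item[$(W_3)$] The kernel of $\LL:=(-\Delta)^s+1-pw^{p-1}$ is spanned by $\partial_1w,\dots,\partial_nw$.
\end{itemize}
The kernel $P_t$ of $e^{-t(-\Delta)^s}$ is positive and bounded, and $|x|^\mu P_1(x)\to c_{n,s}$ as $|x|\to\infty$, see \cite{BG}. By scaling, the fundamental solution $G=\int_0^\infty e^{-t}P_t\,dt$ of $(-\Delta)^s+1$ thus satisfies
\begin{equation}\label{G}
G>0,\quad\int G=1,\quad\lim_{|x|\to\infty}|x|^\mu G(x)=c_{n,s},\quad G\in L^q(\R^n)\ \text{ for }1\le q<\frac n{n-2s}.
\end{equation}
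We need the exact decay of both $w$ and $w'$; for that of $w$ compare \cite[Appendix C]{FLS}.

\begin{lem}\label{tail}
As $r\to\infty$, we have $r^\mu w(r)\to A$ and $r^{\mu+1}w'(r)\to-\mu A$. Consequently,
\begin{equation}\label{gam}
r^\mu\gamma(r)\to AM,\qquad r^{\mu+1}\gamma'(r)\to-\mu AM .
\end{equation}
\end{lem}

\noindent\textbf{Proof.} Write $\ell(y):=\lim_{|x|\to\infty}|x|^\mu y(x)$. If $y,z\in L^1(\R^n)$ and both limits are finite, then
\begin{equation}\label{conv}
\ell(y*z)=\ell(y)\int z+\ell(z)\int y .
\end{equation}
Indeed, the balls of radius $|x|/2$ about $0$ and $x$ give the two terms by dominated convergence, and the rest of the convolution integral is $o(|x|^{-\mu})$. Since $w=G*w^p$ and $\ell(w^p)=0$, we get $\int w^p=M$, $\ell(w)=A$ and $\ell(G*w)=2A$. In particular $G*w\le C_1w$ for some $C_1\ge1$.

Let $\Lambda y:=x\cdot\nabla y+ny$. As $w$ and $w^p$ are radially decreasing and integrable, $\Lambda w$ and $\Lambda(w^p)$ are integrable with integral zero. On the Fourier side $\Lambda$ acts as $-\xi\cdot\nabla_\xi$. Hence $\Lambda G=2s(G-G*G)$ and
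\begin{equation}\label{Lam}
\Lambda w=2s(w-G*w)+G*\Lambda(w^p),\qquad\Lambda(w^p)=pw^{p-1}\Lambda w-n(p-1)w^p .
\end{equation}
Now $\Lambda w$ is locally bounded and $pw^{p-1}\le\frac1{2C_1}$ outside a ball, so that
$$|\Lambda w|\le Cw+\frac1{2C_1}G*|\Lambda w| .$$
When this inequality is iterated, the remainder tends to zero in $L^1$, and we obtain $|\Lambda w|\le2Cw$. Thus $\ell(\Lambda(w^p))=0$, and (\ref{conv}), (\ref{Lam}) give $\ell(\Lambda w)=-2sA$. This means that $\ell(x\cdot\nabla w)=-\mu A$. \qed

\medskip
The next lemma is standard. For completeness we give the argument in the nodal case, following \cite{BWW,CCN} and using a concavity observation from \cite{GV}. Put $j_y(\alpha,\beta):=I(\alpha y^+-\beta y^-)$.

\begin{lem}\label{neh}
The levels $c_\eps$ and $m_\eps$ are attained, and
$$c_\eps=\inf_{y\in\h\setminus\{0\}}\max_{\alpha\ge0}I(\alpha y),\qquad m_\eps=\inf_{y\in\h,\ y^\pm\ne0}\ \max_{\alpha,\beta\ge0}j_y(\alpha,\beta).$$
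\end{lem}

\noindent\textbf{Proof.} The assertion on $c_\eps$ follows by minimizing $\|y\|/|y|_{p+1}$ on $\h$, which is compactly embedded in $L^{p+1}$.

Let $y^\pm\neq0$. Since $\langle y^+,y^-\rangle\le0$, the function $j_y$ has a negative definite Hessian in the variables $(\alpha^{p+1},\beta^{p+1})$. It attains its maximum in the open quadrant, and has no other critical point there. Hence the second infimum equals $m':=\inf_{\mathcal M}I$, where
$$\mathcal M:=\{y\in\h:\ y^\pm\ne0,\ I'(y)y^\pm=0\}.$$
This set contains all sign-changing solutions. By $(W_2)$,
\begin{equation}\label{parts}
\|y^\pm\|^2\le|y^\pm|_{p+1}^{p+1}\quad\text{and}\quad|y^\pm|_{p+1}\ge|w|_{p+1}\quad\text{for }y\in\mathcal M .
\end{equation}
A minimizing sequence in $\mathcal M$ is bounded. By compactness and (\ref{parts}), a weak limit $y$ has $y^\pm\ne0$, and $j_y\le m'$ by weak lower semicontinuity. So $m'$ is attained at some $u\in\mathcal M$.

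Suppose that $I'(u)\varphi<0$ for some $\varphi\in\h$. On a small square centered at $(1,1)$, consider $z=\alpha u^+-\beta u^-+\theta(\alpha,\beta)\varphi$, where $\theta\ge0$ is small and continuous, positive at $(1,1)$ and zero on the boundary. Then $z^\pm\ne0$ and $I(z)<m'$ on the whole square. The continuous field $(I'(z)z^+,-I'(z)z^-)$ equals $(\alpha\partial_\alpha j_u,\beta\partial_\beta j_u)$ on the boundary, so it has degree one and vanishes somewhere. There $z\in\mathcal M$, a contradiction. Thus $u$ is a solution and $m_\eps=m'$. \qed

\medskip
We now define approximate solutions with $k\in\{1,2\}$ peaks. For $k=2$ and $\xi_1,\xi_2\in\Omega_\eps$, let
$$w_i:=w(\cdot-\xi_i),\quad W:=w_1-w_2,\quad r:=|\xi_1-\xi_2|,\quad d:=\min_{i\le k}\dist(\xi_i,\partial\Omega_\eps).$$
For $k=1$ we use the same notation with $w_2=0$, $r=\infty$ and $\gamma(\infty)=0$. Set
$$\sigma:=\frac{2s}{1+2s},\quad h:=d^{\frac1{1+2s}},\quad\eta(x):=\Big(1-\frac{\dist(x,\Omega_\eps^c)}h\Big)^+,\quad\psi:=\eta W,\quad U:=W-\psi\in\h .$$
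The width $h$ is chosen so that $h/d=h^{-2s}=d^{-\sigma}$. Finally, let
$$g(t):=\frac{t^2}2-\frac p{p+1}|t|^{p+1},\qquad E(\xi):=\int_{\Omega_\eps^c}g(w(x-\xi))\,dx,$$
\begin{equation}\label{Theta}
\Theta:=d^{-\nu-\sigma}+r^{-\mu-\sigma}+(dr)^{-\nu/2}.
\end{equation}
As $\Omega$ is bounded and Lipschitz, we have
\begin{equation}\label{dens}
|B_\rho(y)\cap\Omega^c|\ge c\rho^n\quad\text{for all }y\in\Omega^c,\ \rho>0,
\end{equation}
and the same holds for $\Omega_\eps$. Hence $\RR(a)$ is comparable to $\dist(a,\partial\Omega)^{-\nu}$. Lemma \ref{tail} then shows that, if $\dist(\xi,\Omega_\eps^c)\to\infty$,
\begin{equation}\label{E}
E(\xi)=\Big(\frac{A^2}2+o(1)\Big)\eps^\nu\RR(\eps\xi),\qquad c\le E(\xi)\dist(\xi,\partial\Omega_\eps)^\nu\le C .
\end{equation}
Below, $\|\cdot\|_*$ denotes the norm of the dual space of $\h$.

\begin{lem}\label{ansatz}
Suppose that $d,r\to\infty$. Then
\begin{itemize}
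\item[\rm(i)] $|\psi|_2^2\le Cd^{-\nu}$ and $[\psi]^2+\int_{\Omega_\eps}\psi^2\le Cd^{-\nu-\sigma}$;
\item[\rm(ii)] $\|I'(U)\|_*^2\le C\Theta$ and $I(U)=kc_0+\gamma(r)+\sum_{i=1}^kE(\xi_i)+O(\Theta)$;
\item[\rm(iii)] $c_\eps\le I(U)+C\Theta$ if $k=1$, and $m_\eps\le I(U)+C\Theta$ if $k=2$.
\end{itemize}
\end{lem}

\noindent\textbf{Proof.} \textbf{(i).} The function $\psi$ vanishes on the balls $B_{d/2}(\xi_i)$. By Lemma \ref{tail}, $|\psi|_2^2\le Cd^{-\nu}$ and $|\nabla\psi|_2^2\le Ch^{-2}d^{-\nu}$. Hence
$$[\psi]^2\le|\psi|_2^{2-2s}|\nabla\psi|_2^{2s}\le Cd^{-\nu-\sigma}.$$
Let $S:=\{x\in\Omega_\eps:\eta(x)>0\}$. The boundary of $\Omega_\eps$ lies in a fixed number of Lipschitz graphs with a fixed Lipschitz constant, so $|S\cap B_\rho(\xi_i)|\le Ch\rho^{n-1}$ for $\rho\ge h$. Summing over dyadic annuli, we get
\begin{equation}\label{layer}
\int_Sw_i^2\le C\sum_{j\ge0}h(2^jd)^{n-1-2\mu}\le Cd^{-\nu-\sigma},
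\end{equation}
and (i) follows.

\textbf{(ii).} We first claim that
\begin{equation}\label{IW}
|I'(W)\varphi|\le Cr^{-\nu/2}\|\varphi\|\ \text{ for }\varphi\in H^s(\R^n),\qquad I(W)=kc_0+\gamma(r)+O(r^{-\mu-\sigma}).
\end{equation}
Only $k=2$ needs a proof. We have $|w_1^p-w_2^p-f(W)|\le C\min\{w_1,w_2\}$ and $\int\min\{w_1,w_2\}^2\le Cr^{-\nu}$, which gives the first estimate. Let $\Sigma$ be the half-space $\{w_1\ge w_2\}$. By reflection,
$$\langle w_1,w_2\rangle=\int_\Sigma(w_1^pw_2+w_1w_2^p),\qquad\int F(W)=2\int_\Sigma F(W).$$
Since $F(W)=F(w_1)-w_1^pw_2+O(w_2^2)$, it follows that
$$I(W)=2c_0+\int_\Sigma(w_1^pw_2-w_1w_2^p)+O(r^{-\nu}).$$
On $\Sigma$ we have $|x-\xi_2|\ge r/2$, and so by Lemma \ref{tail},
$$|w_2(x)-w(r)|+|w_2(x)^p-w(r)^p|\le Cr^{-\mu}\min\Big\{1,\frac{|x-\xi_1|}r\Big\}\le Cr^{-\mu-\sigma}|x-\xi_1|^\sigma .$$
As $\sigma<2s$, the function $|x|^\sigma w$ is integrable. Moreover, both $\int_\Sigma w_1$ and $\int_\Sigma w_1^p$ equal $M+O(r^{-2s})$. This proves (\ref{IW}).

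For $\varphi\in\h$ we have
$$I'(U)\varphi=I'(W)\varphi-\langle\psi,\varphi\rangle+\int_S\big(f(W)-f(U)\big)\varphi .$$
The $L^2$ part of $\langle\psi,\varphi\rangle$ involves only $\Omega_\eps$. Hence (i), (\ref{layer}) and (\ref{IW}) give $\|I'(U)\|_*^2\le C\Theta$. Next,
$$I(U)=I(W)-I'(W)\psi+\frac12\|\psi\|^2-\int\big[F(W-\psi)-F(W)+f(W)\psi\big].$$
The last integrand equals $\frac p{p+1}|W|^{p+1}$ on $\Omega_\eps^c$, is $O(W^2)$ on $S$, and vanishes elsewhere. Therefore
$$I(U)=I(W)+\int_{\Omega_\eps^c}g(W)+O(\Theta).$$
Finally, $g$ is even and of class $C^2$ with $g(0)=0$, so $|g(W)-g(w_1)-g(w_2)|\le Cw_1w_2$. Part (ii) now follows from
$$\int_{\Omega_\eps^c}w_1w_2\le Cr^{-\mu}\int_{\Omega_\eps^c}(w_1+w_2)\le Cr^{-\mu}d^{-2s}\le C\big(r^{-\nu}+(dr)^{-\nu/2}\big).$$

\textbf{(iii).} Let $k=2$. Since $U^+=(1-\eta)(w_1-\min\{w_1,w_2\})$, we have $U^+-w_1\to0$ in $H^1(\R^n)$, and likewise $U^--w_2\to0$. So the coefficients of $j_U(\alpha,\beta)$ converge to those of $I(\alpha w)+I(\beta w)$. The maximum point of $j_U$ therefore tends to $(1,1)$, and the Hessian of $j_U$ is uniformly negative definite near $(1,1)$. By Lemma \ref{neh},
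$$m_\eps\le\max j_U\le j_U(1,1)+C|\nabla j_U(1,1)|^2\le I(U)+C\|I'(U)\|_*^2 .$$
For $k=1$ we argue in the same way with $\alpha\mapsto I(\alpha U)$. \qed

\medskip
To compare true solutions with $U$, fix a nonzero, radial and nonincreasing function $\chi\in C_c^\infty(B_1)$. By $(W_1)$, the origin is the only maximum point of $\chi*w$, and the Hessian of $\chi*w$ there is the negative definite matrix $-\frac1n\big(\int\nabla\chi\cdot\nabla w\big)\mathrm{Id}$. Thus $(W_3)$ implies
\begin{equation}\label{ker}
y\in H^s(\R^n),\quad\LL y=0,\quad\nabla(\chi*y)(0)=0\quad\Longrightarrow\quad y=0 .
\end{equation}
Given a solution $u$, we call a maximum point $\xi_1$ of $\chi*u$ a \emph{center} of $u$. If $k=2$, we take a minimum point $\xi_2$ of $\chi*u$ as the second center.

\begin{lem}\label{true}
Let $u\in\h$ be solutions. Suppose that for some points $\zeta_i\in\R^n$, either $k=1$ and $\|u-w(\cdot-\zeta_1)\|\to0$, or $k=2$, $|\zeta_1-\zeta_2|\to\infty$ and $\|u-w(\cdot-\zeta_1)+w(\cdot-\zeta_2)\|\to0$. Define $U$ by means of centers $\xi_i$ of $u$. Then
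\begin{itemize}
\item[\rm(i)] $\xi_i-\zeta_i\to0$ and $\dist(\xi_i,\Omega_\eps^c)\to\infty$;
\item[\rm(ii)] $\|u-U\|^2\le C\Theta$ and
\begin{equation}\label{Iu}
I(u)=kc_0+\gamma(r)+\sum_{i=1}^kE(\xi_i)+O(\Theta);
\end{equation}
\item[\rm(iii)] $u$ attains its maximum, and all maximum points are $\xi_1+o(1)$. If $k=2$, the same holds for the minimum and $\xi_2$.
\end{itemize}
\end{lem}

\noindent\textbf{Proof.} \textbf{(i).} Convolution with $\chi$ turns $L^2$-convergence into uniform convergence, so $\xi_i-\zeta_i\to0$. Hence $\|u-W\|\to0$ and $\int_{\Omega_\eps^c}W^2\to0$. By (\ref{dens}), this forces $\dist(\xi_i,\Omega_\eps^c)\to\infty$.

\textbf{(ii).} Let $\phi:=u-U$, so that $\|\phi\|\to0$. Then $|\nabla(\chi*\phi)(\xi_i)|\le Cr^{-\mu}$ and
\begin{equation}\label{lin}
\langle\phi,\varphi\rangle-\int q\phi\varphi=-I'(U)\varphi\ \text{ for }\varphi\in\h,\qquad q:=\int_0^1f'(U+t\phi)\,dt .
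\end{equation}
The map $y\mapsto f'(y)$ from $L^{p+1}$ to $L^{\frac{p+1}{p-1}}$ is uniformly continuous on bounded sets. Thus $q-p\sum_iw_i^{p-1}\to0$ in the latter space.

Suppose that $\Theta=o(\|\phi\|^2)$ along a subsequence, and put $\hat\phi:=\phi/\|\phi\|$. By (i), (\ref{lin}) and Lemma \ref{ansatz}(ii), every weak limit of $\hat\phi(\cdot+\xi_i)$ satisfies the hypotheses of (\ref{ker}), and is therefore zero. Hence $\int q\hat\phi^2\to0$. But (\ref{lin}) with $\varphi=\hat\phi$ gives $\int q\hat\phi^2\to1$. This contradiction shows that $\|\phi\|^2\le C\Theta$. Since $I'(u)\phi=0$, we have $I(U)-I(u)=O(\|\phi\|^2)$, and (\ref{Iu}) follows.

\textbf{(iii).} Let $V:=G*(u^+)^p\ge0$. Then $(u-V)^+\in\h$, and
$$\|(u-V)^+\|^2\le\langle u-V,(u-V)^+\rangle=\int\big(f(u)-(u^+)^p\big)(u-V)^+\le0 .$$
The same argument applies to $-u$, and so $u^\pm\le G*(u^\pm)^p$. By (\ref{G}) and Young's inequality, a bound for $u$ in $L^a$ with $a\ge p+1$ gives a bound in $L^b$ whenever $a\le b\le\infty$ and $\frac1b>\frac pa-\frac{2s}n$. Since $\frac{p-1}{p+1}<\frac{2s}n$, finitely many steps yield $|u|_\infty\le C$. In particular, $u$ is continuous in $\Omega_\eps$ by interior regularity.

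It follows that $(u^+)^p-w_1^p\to0$ in $L^b$ for all $2\le b<\infty$. Hence $u^+\le w_1+o(1)$ uniformly. On the other hand, $\sup u\ge w(0)-o(1)$ because $u^+-w_1\to0$ in $L^2$. As $w$ is strictly decreasing, the assertion on the maximum follows. The minimum is treated in the same way. \qed

\section{Concentration behavior of the ground states}\label{s3}

This section is devoted to Theorem \ref{thm1}. We begin with an estimate for the effect of moving a peak. It is needed for part (iii) of the theorem, and again in Section \ref{s4}.

Assume that $0\in\Omega$. Take $r_0>0$ and $\vartheta\in C_c^\infty(\Omega)$ with $\vartheta=1$ on $B_{3r_0}$. For a unit vector $e$, the field with components
$$X_i(x):=\frac1{n-1}\sum_{j=1}^n\partial_j\big(\vartheta(x)(e_ix_j-e_jx_i)\big)$$
is divergence free and equals $e$ on $B_{3r_0}$. Its flow $\Phi_t$, $|t|\le r_0$, preserves $\Omega$ and the Lebesgue measure, and $\Phi_t(x)=x+te$ on $B_{2r_0}$. Define
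$$y_t(x):=y\big(\eps^{-1}\Phi_t(\eps x)\big),\qquad K_t(x,x'):=|\Phi_t(x)-\Phi_t(x')|^{-\mu},$$
$$Q_t(y,z):=\frac{c_{n,s}}2\iint\big(y(x)-y(x')\big)\big(z(x)-z(x')\big)\,\eps^\mu K_t(\eps x,\eps x')\,dxdx' .$$
The maps $y\mapsto y_t$ are uniformly bounded on $H^s(\R^n)$, and they preserve $\h$ and all Lebesgue norms. Moreover,
\begin{equation}\label{cv}
[y]^2=Q_t(y_t,y_t).
\end{equation}
Write $Q_t^{(j)}:=\partial_t^jQ_t$, and let
$$\kappa_j(x):=\partial_t^jK_t(0,x)\big|_{t=0},\qquad h_j(x):=A\eps^\mu\kappa_j(\eps x).$$
Thus $\kappa_0=|x|^{-\mu}$, while $\kappa_1$ and $\kappa_2$ vanish on $B_{2r_0}$. A change of variables gives
$$\int_{\Omega\setminus B_{r_0}}K_t(0,x)^2dx=\int_{|x|>r_0}|x|^{-2\mu}dx-\RR(te).$$
Differentiating at $t=0$, we find
\begin{equation}\label{kap}
2\int_\Omega\kappa_0\kappa_1=-\partial_e\RR(0),\qquad2\int_\Omega(\kappa_1^2+\kappa_0\kappa_2)=-\partial_e^2\RR(0).
\end{equation}

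\begin{lem}\label{move}
Let $u\in\h$ be positive solutions with centers $\xi$, such that $\|u-w(\cdot-\xi)\|\to0$ and $\eps\xi\to0$. The following hold uniformly for $|e|=1$, $|t|\le r_0$, $j=1,2,3$ and $\phi\in\h$.
\begin{itemize}
\item[\rm(i)] $|Q_t^{(j)}(u,u)|\le C\eps^\nu$, \ $|Q_t^{(j)}(u,\phi)|\le C\eps^{\nu/2}\|\phi\|$ \ and \ $|Q_t^{(j)}(\phi,\phi)|\le C\|\phi\|^2$.
\item[\rm(ii)] At $t=0$,
$$Q_0^{(j)}(u,u)=-2A^2\eps^\nu\int_\Omega\kappa_0\kappa_j+o(\eps^\nu),\qquad Q_0^{(j)}(u,\phi)=-\int_{\Omega_\eps}h_j\phi+o(\eps^{\nu/2})\|\phi\| .$$
\item[\rm(iii)] $Q_0^{(1)}(u,u)=0$.
\end{itemize}
\end{lem}

\noindent\textbf{Proof.} \textbf{(i).} The maps $\Phi_t$ are uniformly bi-Lipschitz, and their $t$-derivatives are Lipschitz. Hence $|\partial_t^jK_t(x,x')|\le C|x-x'|^{-\mu}$, which gives the third bound. Furthermore, $\partial_t^jK_t=0$ on $B_{2r_0}\times B_{2r_0}$. For $x\in B_{r_0}$ the integral
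$$\int_{|x'|>2r_0}K_t(x,x')\,dx'=\int_{|y-te|>2r_0}|x+te-y|^{-\mu}dy$$
does not depend on $t$, and therefore
\begin{equation}\label{cancel}
\int_{\R^n}\partial_t^jK_t(x,x')\,dx'=0\quad\text{for }x\in B_{r_0}.
\end{equation}

Let $B:=B_{r_0/\eps}$, and define
$$Ty(x'):=c_{n,s}\eps^\mu\int_By(x)\,\partial_t^jK_t(\eps x,\eps x')\,dx,$$
$$N(y)^2:=\iint_{B^c\times B^c}\frac{(y(x)-y(x'))^2}{|x-x'|^\mu}dxdx'+\eps^{2s}\int_{B^c}y^2 .$$
The function $Ty$ vanishes on $B_{2r_0/\eps}$ and is bounded by $C|x'|^{-\mu}\int_B|y|$. Thus
\begin{equation}\label{T}
|Ty|_2\le C\eps^{\nu/2}\int_B|y|\le C\eps^{2s}|y|_2 .
\end{equation}
In the integral defining $Q_t^{(j)}(y,z)$, the set $B\times B$ contributes nothing. On $B\times B^c$ we expand the product. The term $y(x)z(x)$ drops out by (\ref{cancel}), and the term $y(x')z(x')$ contributes at most $C\eps^{2s}\int_{B^c}|yz|$. Consequently,
\begin{equation}\label{split}
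Q_t^{(j)}(y,z)=-\int_{B^c}(z\,Ty+y\,Tz)+O\big(N(y)N(z)\big).
\end{equation}

Here $d\ge c/\eps$. With $w_1=w(\cdot-\xi)$, Lemmas \ref{ansatz}(i) and \ref{true}(ii) thus give
$$[u-w_1]^2+\int_{\Omega_\eps}(u-w_1)^2=o(\eps^\nu).$$
Using Lemma \ref{tail} and $\eps\xi\to0$, we deduce that
\begin{equation}\label{far}
\int_B|u-w_1|\to0,\qquad\int_{B^c}\big(u-h_0\mathbf 1_{\Omega_\eps}\big)^2=o(\eps^\nu),\qquad\int_{B^c}u^2\le C\eps^\nu .
\end{equation}
On $B^c$ the function $w_1$ coincides with $\tilde w:=\min\{w_1,w(\frac{r_0}{2\eps})\}$, and $[\tilde w]^2\le|\tilde w|_2^{2-2s}|\nabla\tilde w|_2^{2s}\le C\eps^{\nu+2s}$. Hence $N(u)=o(\eps^{\nu/2})$. Also, $N(\phi)\le C\|\phi\|$. It now follows from (\ref{T})--(\ref{far}) that $|Tu|_2\le C\eps^{\nu/2}$ and
\begin{equation}\label{QT}
Q_t^{(j)}(u,u)=-2\int_{B^c}u\,Tu+o(\eps^\nu),\qquad Q_t^{(j)}(u,\phi)=-\int\phi\,Tu+o(\eps^{\nu/2})\|\phi\| .
\end{equation}
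This proves (i).

\textbf{(ii).} For $|x|<r_0$ and $|x'|\ge2r_0$ we have
$$|\partial_t^jK_t(x,x')-\partial_t^jK_t(0,x')|\le C|x|\,|x'|^{-\mu}.$$
By (\ref{far}), $\int_Bu\to M$ and $\int_B|\eps x|\,u\to0$. Since $A=c_{n,s}M$, we obtain $|Tu-h_j|_2=o(\eps^{\nu/2})$ at $t=0$. Inserting this and (\ref{far}) into (\ref{QT}) gives (ii).

\textbf{(iii).} Being bounded and positive, $u$ is smooth in $\Omega_\eps$. So $t\mapsto u_{-t}$ is a differentiable curve in $\h$. By (\ref{cv}),
$$I(u_{-t})-I(u)=\frac12\big(Q_t(u,u)-Q_0(u,u)\big),$$
and (iii) follows because $u$ is a critical point. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm1}.} We apply Lemma \ref{ansatz} with $k=1$ and with $\eps\xi_1$ a minimum point of $\RR$. By (\ref{E}),
\begin{equation}\label{cup}
c_\eps\le c_0+\Big(\frac{A^2}2\min_\Omega\RR+o(1)\Big)\eps^\nu .
\end{equation}
A ground state $u$ satisfies $\|u\|^2=|u|_{p+1}^{p+1}=\frac{2(p+1)}{p-1}c_\eps$. By $(W_2)$ and (\ref{cup}), Lemma \ref{true} therefore applies with $k=1$. If $\xi$ is a center of $u$, then $\Theta=o(d^{-\nu})$, and (\ref{Iu}), (\ref{E}) yield
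$$c_\eps=c_0+\Big(\frac{A^2}2+o(1)\Big)\eps^\nu\RR(\eps\xi).$$
Comparing with (\ref{cup}), we get $\RR(\eps\xi)\to\min_\Omega\RR$ and (\ref{cexp}). Part (ii) follows, since $x_\eps/\eps-\xi\to0$ by Lemma \ref{true}(iii).

In part (iii) we may assume that $a=0$. Lemma \ref{move} and (\ref{kap}) then give
$$0=Q_0^{(1)}(u,u)=A^2\eps^\nu\partial_e\RR(0)+o(\eps^\nu)$$
for every unit vector $e$. Hence $\nabla\RR(0)=0$. \qed

\section{Uniqueness and nondegeneracy of the ground state}\label{s4}

In this section we prove Theorem \ref{thm2} and Corollary \ref{cor1}. We first note that
\begin{equation}\label{pos}
(\LL y,y):=\|y\|^2-p\int w^{p-1}y^2>0\quad\text{if }y\ne0,\ \int w^py=0,\ \nabla(\chi*y)(0)=0 .
\end{equation}
Indeed, $(W_2)$ shows that this form is nonnegative on $\{y:\int w^py=0\}$. If it vanishes at such a $y$, then $\LL y=\lambda w^p$ for some $\lambda\in\R$. Testing with $w$ and using $\LL w=(1-p)w^p$, we get $\lambda=0$, so that (\ref{ker}) applies.

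Both uniqueness and nondegeneracy will follow from the next lemma.

\begin{lem}\label{coer}
Let $u,\xi$ be as in Lemma \ref{move}, and let the Hessian of $\RR$ at $0$ be positive definite. Suppose that $z\in\h$ and $\zeta\in\R^n$ satisfy
$$\|z-w(\cdot-\zeta)\|\to0,\quad\eps\zeta\to0,\quad\nabla(\chi*z)(\zeta)=0,\quad|z|_{p+1}=|u|_{p+1}.$$
Write $\eps(\zeta-\xi)=te$ with $t\ge0$ and $|e|=1$, and put $\phi:=z_t-u$. Then, for small $\eps$,
\begin{equation}\label{growth}
\|z\|^2-\|u\|^2\ge c\big(\|\phi\|^2+t^2\eps^\nu\big).
\end{equation}
\end{lem}

\noindent\textbf{Proof.} Let $\rho^2:=\|\phi\|^2+t^2\eps^\nu$. If $\rho=0$, then $z=u$, so we may assume that $\rho>0$. It suffices to show that every sequence has a subsequence along which $\liminf\rho^{-2}(\|z\|^2-\|u\|^2)>0$.

We have $t\to0$, and $z_t(x)=z(x+\zeta-\xi)$ on $B_{2r_0/\eps}$. Hence $\nabla(\chi*\phi)(\xi)=0$. Approximating $w$ in $H^s(\R^n)$ by compactly supported functions, we also see that $\|\phi\|\to0$. Let $w_1=w(\cdot-\xi)$. Since $\int F(u+\phi)=\int F(u)$, Taylor's formula gives
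\begin{equation}\label{constr}
2\langle u,\phi\rangle=2\int u^p\phi=-p\int w_1^{p-1}\phi^2+o(\|\phi\|^2).
\end{equation}
By (\ref{cv}), $\|z\|^2=\|u+\phi\|^2+(Q_t-Q_0)(u+\phi,u+\phi)$. Parts (i) and (iii) of Lemma \ref{move} show that the last term equals
$$\frac{t^2}2Q_0^{(2)}(u,u)+2tQ_0^{(1)}(u,\phi)+O(t\rho^2).$$
Using Lemma \ref{move}(ii) and (\ref{constr}), we arrive at
\begin{equation}\label{second}
\|z\|^2-\|u\|^2=\|\phi\|^2-p\int w_1^{p-1}\phi^2-2t\int_{\Omega_\eps}h_1\phi-A^2t^2\eps^\nu\int_\Omega\kappa_0\kappa_2+o(\rho^2).
\end{equation}

After passing to a subsequence, the vectors $e$ converge, and from now on $e,\kappa_1,\kappa_2$ refer to the limit. We may also assume that
$$\hat\phi:=\rho^{-1}\phi(\cdot+\xi)\rightharpoonup\phi_*\ \text{ in }H^s(\R^n),\qquad\|\hat\phi-\phi_*\|\to\alpha,\qquad\rho^{-1}t\eps^{\nu/2}\to\beta .$$
Then $\|\phi_*\|^2+\alpha^2+\beta^2=1$. Moreover $\nabla(\chi*\phi_*)(0)=0$, and $\int w^p\phi_*=0$ by (\ref{constr}).

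The functions $\eps^{-\nu/2}(h_1\mathbf 1_{\Omega_\eps})(\cdot+\xi)$ vanish on $B_{r_0/\eps}$, and their $L^2$-norms tend to $A\|\kappa_1\|_{L^2(\Omega)}$. So their scalar products with $\phi_*$ tend to zero. We divide (\ref{second}) by $\rho^2$ and apply the Cauchy-Schwarz inequality to $\hat\phi-\phi_*$. In view of (\ref{kap}), this gives
\begin{align*}
\liminf\frac{\|z\|^2-\|u\|^2}{\rho^2}&\ge(\LL\phi_*,\phi_*)+\alpha^2-2A\alpha\beta\|\kappa_1\|_{L^2(\Omega)}-A^2\beta^2\int_\Omega\kappa_0\kappa_2\\
&=(\LL\phi_*,\phi_*)+\big(\alpha-A\beta\|\kappa_1\|_{L^2(\Omega)}\big)^2+\frac{A^2}2\beta^2\partial_e^2\RR(0).
\end{align*}
By (\ref{pos}) and the assumption on $\RR$, the three terms are nonnegative, and they all vanish only if $\phi_*=0$ and $\alpha=\beta=0$. As this is impossible, the lemma is proved. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}.} We may assume that the minimum point of $\RR$ is $0$. By the proof of Theorem \ref{thm1}, every sequence of ground states satisfies the hypotheses of Lemma \ref{move}.

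Suppose that there are two ground states $u\ne z$ along a sequence $\eps\to0$, with centers $\xi$ and $\zeta$. They have the same norms in $H^s$ and in $L^{p+1}$. Hence (\ref{growth}) gives $t=0$ and $\phi=0$ for small $\eps$. Then $z=u$, a contradiction.

Suppose next that, along a sequence $\eps\to0$, there are $y\in\h$ with $\|y\|=1$ and
\begin{equation}\label{deg}
\langle y,\varphi\rangle=p\int u^{p-1}y\varphi\quad\text{for all }\varphi\in\h .
\end{equation}
Then $\nabla(\chi*y)(\xi)\ne0$ for small $\eps$. Otherwise (\ref{ker}) would give $y(\cdot+\xi)\rightharpoonup0$ along a subsequence, and so $1=p\int u^{p-1}y^2\to0$.

Fix such an $\eps$. Taking $\varphi=u$ in (\ref{deg}) and using the equation for $u$, we find $\langle u,y\rangle=\int u^py=0$. Therefore, as $\theta\to0$,
$$\|u+\theta y\|^2=\|u\|^2+\theta^2,\qquad|u+\theta y|_{p+1}^{p+1}=\|u\|^2+\frac{p+1}2\theta^2+o(\theta^2).$$
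Let $z^\theta$ be the positive multiple of $u+\theta y$ with $|z^\theta|_{p+1}=|u|_{p+1}$. Then $\|z^\theta\|^2-\|u\|^2=o(\theta^2)$.

For small $\eps$ the Hessian of $\chi*u$ at $\xi$ is invertible. By the implicit function theorem, $\chi*z^\theta$ has a critical point $\zeta^\theta=\xi+\theta b+o(\theta)$, and $b\ne0$ because $\nabla(\chi*y)(\xi)\ne0$. We can thus choose $\theta=\theta(\eps)\ne0$ so small that
$$\|z^\theta-u\|\le\eps,\qquad0<|\zeta^\theta-\xi|\le\eps,\qquad\|z^\theta\|^2-\|u\|^2\le\eps^{\nu+3}|\zeta^\theta-\xi|^2 .$$
This contradicts (\ref{growth}), in which $t=\eps|\zeta^\theta-\xi|$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor1}.} A bounded convex domain is Lipschitz. It is known that $\RR$ then has a unique minimum point \cite{OH}. We verify directly that its Hessian is positive definite at every $a\in\Omega$, which gives both hypotheses of Theorem \ref{thm2}.

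Let $\varrho(a,\theta):=\sup\{t>0:a+t\theta\in\Omega\}$, so that
$$\RR(a)=\frac1\nu\int_{S^{n-1}}\varrho(a,\theta)^{-\nu}d\theta .$$
For a.e. $\theta$ there is a unique outer unit normal $N_\theta$ at $a+\varrho(a,\theta)\theta$, and $\theta\cdot N_\theta\ge\dist(a,\partial\Omega)/D$. Since $\Omega$ lies on one side of each supporting hyperplane, for small $b\in\R^n$ we have
$$\RR(a+b)\ge\frac1\nu\int_{S^{n-1}}\Big(\varrho(a,\theta)-\frac{b\cdot N_\theta}{\theta\cdot N_\theta}\Big)^{-\nu}d\theta .$$
Both sides are smooth in $b$ and agree at $b=0$. Hence, for $|e|=1$,
$$\partial_e^2\RR(a)\ge(\nu+1)\int_{S^{n-1}}\varrho(a,\theta)^{-\nu-2}\Big(\frac{e\cdot N_\theta}{\theta\cdot N_\theta}\Big)^2d\theta .$$
The right side is positive, because $e\cdot N_\theta>0$ for $\theta$ near $e$. \qed

\section{Concentration behavior of least energy nodal solutions}\label{s5}

We finally turn to Theorem \ref{thm3}. Since the peaks now approach the boundary, we start with the behavior of $E$ near $\partial\Omega_\eps$. Let $E_0(d):=\int_{\{x_n>d\}}g(w)\,dx$ be the corresponding quantity for a half-space. We normalize $H$ as the average of the principal curvatures.

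\begin{lem}\label{bdry}
Let $a\in\Omega$ and $t:=\dist(a,\partial\Omega)$. Suppose that $a\to b\in\partial\Omega$ and $t/\eps\to\infty$.
\begin{itemize}
\item[\rm(i)] If $\partial\Omega$ is of class $C^1$, then $E(a/\eps)=\big(\frac{A^2\omega}{2\nu}+o(1)\big)\eps^\nu t^{-\nu}$.
\item[\rm(ii)] If $\partial\Omega$ is of class $C^2$, then
$$E(a/\eps)=E_0(t/\eps)+\big(\omega_1H(b)+o(1)\big)\eps^\nu t^{1-\nu},\qquad\omega_1:=\frac{A^2}4\int_{\R^{n-1}}\frac{|z|^2dz}{(1+|z|^2)^\mu}.$$
\end{itemize}
\end{lem}

\noindent\textbf{Proof.} Choose coordinates $y=(y',y_n)$ in which $a=0$ and $(0,t)$ is a nearest boundary point. In a neighborhood of fixed size, $\Omega$ is given by $y_n<t-\varphi(y')$, where $\varphi(0)=0$ and $\nabla\varphi(0)=0$.

\textbf{(i).} The sets $\Omega^c/t$ lie outside $B_1$, and their characteristic functions converge a.e. to that of $\{y_n>1\}$. Hence
$$t^\nu\RR(a)\to\int_{\{y_n>1\}}|y|^{-2\mu}dy=\frac\omega\nu ,$$
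and (i) follows from (\ref{E}).

\textbf{(ii).} Let $\Pi:=\{y_n>t\}$. On $\Omega^c\cup\Pi$ we have $|y|\ge t$. Thus Lemma \ref{tail} gives
\begin{equation}\label{diff}
E(a/\eps)-E_0(t/\eps)=\eps^\nu\int(\mathbf 1_{\Omega^c}-\mathbf 1_\Pi)\Big(\frac{A^2}2+o(1)\Big)|y|^{-2\mu}dy,
\end{equation}
where $o(1)$ is uniform in $y$. The part of the integral outside the fixed neighborhood is $O(1)=o(t^{1-\nu})$. Inside the neighborhood, we integrate in $y_n$ from $t-\varphi(y')$ to $t$ and substitute $y'=tz$. On this region $2|y|^2\ge t^2(1+|z|^2)$. Moreover, $t^{-2}\varphi(tz)$ is bounded by $C|z|^2$ and, along a subsequence, converges to a quadratic form of trace $\frac{n-1}2H(b)$. Since $2\mu>n+1$, dominated convergence shows that the integral in (\ref{diff}) equals $(\omega_1H(b)+o(1))t^{1-\nu}$. \qed

\medskip
For a pair $\mathbf a=(a_1,a_2)\in\Omega\times\Omega$, let $t_i:=\dist(a_i,\partial\Omega)$, $\rho:=|a_1-a_2|$ and
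$$\Psi(\mathbf a):=\gamma(\rho/\eps)-\gamma(D/\eps)+E(a_1/\eps)+E(a_2/\eps).$$
The balls $B_{t_i}(a_i)$ lie in $\Omega$, so that
\begin{equation}\label{geom}
t_1+t_2\le D-\rho .
\end{equation}
We call a sequence of pairs \emph{admissible} if $D-\rho\le C\delta$ and $t_1,t_2\ge c\delta$ for some $c,C>0$. We shall repeatedly use the identity $\eps^\nu\delta^{-\nu}=\eps^\mu\delta$.

\begin{lem}\label{red}
Let $u$ be least energy nodal solutions. Then Lemma \ref{true} applies with $k=2$, the pairs $\mathbf a:=(\eps\xi_1,\eps\xi_2)$ formed from the centers are admissible, and
\begin{equation}\label{mPsi}
m_\eps=2c_0+\gamma(D/\eps)+\Psi(\mathbf a)+o(\eps^\mu\delta^2).
\end{equation}
Moreover, for all admissible pairs $\mathbf a'$,
\begin{equation}\label{comp}
0\le\Psi(\mathbf a)\le\Psi(\mathbf a')+o(\eps^\mu\delta^2)\le C\eps^\mu\delta .
\end{equation}
\end{lem}

\noindent\textbf{Proof.} For admissible pairs we have $d\ge c\delta/\eps$ and $r\ge c/\eps$. Since $\eps^{2s}=\delta^{\nu+1}$, it follows from (\ref{Theta}) that
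\begin{equation}\label{small}
\Theta\le C\eps^\mu\Big(\delta^{1+\frac{\mu+1}{1+2s}}+\delta^{\frac{\nu+1}{1+2s}}+\delta^{1+\frac\nu2}\Big)=o(\eps^\mu\delta^2).
\end{equation}
Here all three exponents exceed $2$ because $n\ge2$. By Lemma \ref{ansatz}, admissible pairs $\mathbf a'$ therefore satisfy
\begin{equation}\label{mup}
m_\eps\le2c_0+\gamma(D/\eps)+\Psi(\mathbf a')+o(\eps^\mu\delta^2),
\end{equation}
and $\Psi(\mathbf a')\le C\eps^\mu\delta$ by (\ref{gam}) and (\ref{E}). Admissible pairs exist, by the interior cone condition at a diametral pair. Hence
\begin{equation}\label{mup2}
m_\eps\le2c_0+\gamma(D/\eps)+C\eps^\mu\delta .
\end{equation}

Now $m_\eps=\frac{p-1}{2(p+1)}\big(|u^+|_{p+1}^{p+1}+|u^-|_{p+1}^{p+1}\big)$. By (\ref{parts}), (\ref{mup2}) and $(W_2)$, there are points $\zeta_1,\zeta_2$ with
$$\|u^+-w(\cdot-\zeta_1)\|+\|u^--w(\cdot-\zeta_2)\|\to0 .$$
Since $u^+u^-=0$ and $w>0$, we must have $|\zeta_1-\zeta_2|\to\infty$. So Lemma \ref{true} applies.

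From now on $d,r,\rho,t_i$ refer to the centers of $u$. By (\ref{gam}) and (\ref{E}),
$$\gamma(r)+E(\xi_1)+E(\xi_2)\ge c(r^{-\mu}+d^{-\nu}).$$
On the other hand, $(dr)^{-\nu/2}\le r^{-s}(r^{-\mu}+d^{-\nu})$, and thus $\Theta=o(r^{-\mu}+d^{-\nu})$. Comparing (\ref{Iu}) with (\ref{mup2}), we get $r^{-\mu}\le C\eps^\mu$, that is, $\rho\ge c$.

This allows us to improve the error bound. We now have
$$(dr)^{-\nu/2}\le\delta d^{-\nu}+C\eps^\nu\delta^{-1}=\delta d^{-\nu}+C\eps^\mu\delta^\nu ,$$
and $r^{-\mu-\sigma}=o(\eps^\mu\delta^2)$ as in (\ref{small}). Hence $\Theta=o(d^{-\nu})+o(\eps^\mu\delta)$. Using (\ref{gam}) and (\ref{E}) together with (\ref{Iu}) and (\ref{mup2}) once more, we find
$$c\eps^\mu(D-\rho)+cd^{-\nu}\le\Psi(\mathbf a)\le C\eps^\mu\delta+o(d^{-\nu}).$$
Therefore $D-\rho\le C\delta$ and $\min\{t_1,t_2\}=\eps d\ge c\delta$, so that $\mathbf a$ is admissible. Finally, (\ref{mPsi}) follows from (\ref{Iu}) and (\ref{small}), and (\ref{comp}) follows from (\ref{mPsi}) and (\ref{mup}). \qed

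\medskip
\noindent\textbf{Proof of Theorem \ref{thm3}.} Let $\mathbf a$ be as in Lemma \ref{red}. By Lemma \ref{true}(iii), $x_\eps^+=a_1+o(\eps)$ and $x_\eps^-=a_2+o(\eps)$. As $\eps=o(\delta)$, it suffices to prove the assertions with $a_1,a_2$ in place of $x_\eps^+,x_\eps^-$.

\textbf{(i).} This follows from Lemma \ref{red}, (\ref{geom}) and (\ref{gam}).

\textbf{(ii).} By the definition of $\tau_*$, we have $\frac12A^2\omega=\mu AMD^{-\mu-1}\tau_*^{\nu+1}$. Hence (\ref{gam}) and Lemma \ref{bdry}(i) give, for all admissible pairs,
\begin{equation}\label{Psi}
\Psi=\frac{\mu AM\eps^\mu\delta}{D^{\mu+1}}\Big[\frac{D-\rho-t_1-t_2}\delta+Y\Big(\frac{t_1}\delta\Big)+Y\Big(\frac{t_2}\delta\Big)+o(1)\Big],\qquad Y(\tau):=\tau+\frac{\tau_*^{\nu+1}}{\nu\tau^\nu}.
\end{equation}
The function $Y$ has the unique minimum point $\tau_*$, and $Y(\tau_*)=\frac{\nu+1}\nu\tau_*$.

The segment joining a diametral pair is normal to $\partial\Omega$ at both ends. Let $\mathbf a'$ consist of the two points of such a segment that lie at distance $\tau_*\delta$ from its ends. These pairs are admissible, and for them the bracket in (\ref{Psi}) tends to $2Y(\tau_*)$. For $\mathbf a$, the first term in the bracket is nonnegative by (\ref{geom}). Thus (\ref{comp}) forces $t_i/\delta\to\tau_*$, and the bracket for $\mathbf a$ also tends to $2Y(\tau_*)$. Since $\gamma(D/\eps)=(1+o(1))AMD^{-\mu}\eps^\mu$, the expansion (\ref{mexp}) follows from (\ref{mPsi}).

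\textbf{(iii).} Let $\mathbf a\to(b_1,b_2)$ along a sequence, and let $(b_1',b_2')$ be any diametral pair. Choose $a_i'$ on the segment joining $b_1'$ and $b_2'$, with
$$|a_i'-b_i'|=t_i=\dist(a_i,\partial\Omega).$$
Since $\partial\Omega$ is of class $C^2$, we have $\dist(a_i',\partial\Omega)=t_i$ for small $\eps$. Moreover, $|a_1'-a_2'|=D-t_1-t_2\ge\rho$. So $\mathbf a'$ is admissible. As $\gamma$ is decreasing for large arguments, (\ref{comp}) implies
$$\sum_{i=1}^2E(a_i/\eps)\le\sum_{i=1}^2E(a_i'/\eps)+o(\eps^\mu\delta^2).$$
We apply Lemma \ref{bdry}(ii) to both sides, and note that the terms $E_0(t_i/\eps)$ cancel. Dividing by $\eps^\nu\delta^{1-\nu}=\eps^\mu\delta^2$ and using $t_i/\delta\to\tau_*$, we obtain
$$H(b_1)+H(b_2)\le H(b_1')+H(b_2').$$
This proves (iii), and hence Theorem \ref{thm3}. \qed

\begin{thebibliography}{99}

\bibitem{BWW} T. Bartsch, T. Weth and M. Willem, Partial symmetry of least energy nodal solutions to some variational problems, J. Anal. Math. {\bf 96} (2005), 1--18.

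\bibitem{BG} R. M. Blumenthal and R. K. Getoor, Some theorems on stable processes, Trans. Amer. Math. Soc. {\bf 95} (1960), 263--273.

\bibitem{CCN} A. Castro, J. Cossio and J. M. Neuberger, A sign-changing solution for a superlinear Dirichlet problem, Rocky Mountain J. Math. {\bf 27} (1997), 1041--1053.

\bibitem{Da} E. N. Dancer, The effect of domain shape on the number of positive solutions of certain nonlinear equations, J. Differential Equations {\bf 74} (1988), 120--156.

\bibitem{DDDV} J. D\'avila, M. del Pino, S. Dipierro and E. Valdinoci, Concentration phenomena for the nonlocal Schr\"odinger equation with Dirichlet datum, Anal. PDE {\bf 8} (2015), 1165--1235.

\bibitem{DMIS} F. De Marchis, I. Ianni and A. Salda\~na, Asymptotic analysis and uniqueness of positive solutions to slightly subcritical fractional problems in symmetric domains, arXiv:2611.28503.

\bibitem{DF} M. del Pino and P. L. Felmer, Spike-layered solutions of singularly perturbed elliptic problems in a degenerate setting, Indiana Univ. Math. J. {\bf 48} (1999), 883--898.

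\bibitem{DIS1} A. Dieb, I. Ianni and A. Salda\~na, Uniqueness and nondegeneracy for Dirichlet fractional problems in bounded domains via asymptotic methods, arXiv:2207.11199.

\bibitem{DIS2} A. Dieb, I. Ianni and A. Salda\~na, Uniqueness and nondegeneracy of least-energy solutions to fractional Dirichlet problems, arXiv:2310.01214.

\bibitem{DFW} S. M. Djitte, M. M. Fall and T. Weth, A fractional Hadamard formula and applications, Calc. Var. Partial Differential Equations {\bf 60} (2021), Paper No. 231.

\bibitem{FW} M. M. Fall and T. Weth, Second radial eigenfunctions to a fractional Dirichlet problem and uniqueness for a semilinear equation, arXiv:2405.02120.

\bibitem{FQT} P. Felmer, A. Quaas and J. Tan, Positive solutions of the nonlinear Schr\"odinger equation with the fractional Laplacian, Proc. Roy. Soc. Edinburgh Sect. A {\bf 142} (2012), 1237--1262.

\bibitem{FLS} R. L. Frank, E. Lenzmann and L. Silvestre, Uniqueness of radial solutions for the fractional Laplacian, Comm. Pure Appl. Math. {\bf 69} (2016), 1671--1726.

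\bibitem{GV} M. Ghimenti and J. Van Schaftingen, Nodal solutions for the Choquard equation, J. Funct. Anal. {\bf 271} (2016), 107--135.

\bibitem{GS} Y. J. Guo and R. Seiringer, On the mass concentration for Bose-Einstein condensates with attractive interactions, Lett. Math. Phys. {\bf 104} (2014), 141--156.

\bibitem{GWZZ} Y. J. Guo, Z.-Q. Wang, X. Y. Zeng and H. S. Zhou, Properties of ground states of attractive Gross-Pitaevskii equations with multi-well potentials, Nonlinearity {\bf 31} (2018), 957--979.

\bibitem{Ka} B. Kawohl, {\em Rearrangements and Convexity of Level Sets in PDE}, Lecture Notes in Math. {\bf 1150}, Springer, Berlin, 1985.

\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, I and II, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1} (1984), 109--145 and 223--283.

\bibitem{MW} M. Medina and J. Wu, Multi-peak solutions for the fractional Schr\"odinger equation with Dirichlet datum, arXiv:2507.00806.

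\bibitem{NW} W.-M. Ni and J. Wei, On the location and profile of spike-layer solutions to singularly perturbed semilinear Dirichlet problems, Comm. Pure Appl. Math. {\bf 48} (1995), 731--768.

\bibitem{NoW} E. S. Noussair and J. Wei, On the effect of domain geometry on the existence of nodal solutions in singular perturbations problems, Indiana Univ. Math. J. {\bf 46} (1997), 1255--1271.

\bibitem{OH} J. O'Hara, Renormalization of potentials and generalized centers, Adv. in Appl. Math. {\bf 48} (2012), 365--392.

\end{thebibliography}
\end{document}
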